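\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{definition}[lem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{rkS}{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal}
\newcommand{\mbf}{\mathbf}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}_f}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Stor}{\mathcal{S}^{\Sigma}}
\newcommand{\Smin}{\mathcal{S}^{\mathrm{min}}}
\newcommand{\Gf}{\Gamma_{\mathrm{fin}}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\sub}{\mathrm{sub}}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Tr}{Tr}
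\DeclareMathOperator{\Fun}{Fun}

\title[Coherent boundary cohomology of integral models]{Coherent boundary cohomology of integral models of Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the coherent cohomology of the toroidal boundary of an integral model of a Hodge-type Shimura variety is Eisenstein, torsion included. The residue characteristic $p$ is odd, but the group may be ramified at $p$ and the level at $p$ is arbitrary. We first use Hasse invariants to move a boundary eigenclass to a section with finite support on the minimal compactification. We then show, with a contracting Hecke correspondence, that such a section is determined by its constant term, and we compute the Hecke action on constant terms. For symplectic and unitary groups, it follows that canonical and subcanonical extensions have the same cohomology at every maximal ideal with an irreducible Galois representation.
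\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
In this paper, we compare cuspidal and non-cuspidal coherent cohomology on integral models of Shimura varieties, including models with bad reduction.

Let $(G,X)$ be a Shimura datum of Hodge type, let $p$ be an odd prime, and let $K=K_pK^p\subset G(\A)$ be a compact open subgroup with $K^p$ neat. By \cite{Mad19}, the Shimura variety of level $K$ has a normal model over a $p$-adic ring of integers $\ca O$, with a toroidal compactification $\Stor$. Write $k$ for the residue field, $D$ for the reduced boundary and $\ca I_D$ for its ideal. An automorphic vector bundle has a canonical extension $\ca E$ and a subcanonical extension $\ca E^{\sub}=\ca E\otimes\ca I_D$. They are related by a Hecke-equivariant exact sequence
$$\cdots\to H^i(\Stor,\ca E^{\sub})\to H^i(\Stor,\ca E)\to H^i(D,\ca E)\to\cdots.$$

In the Taylor--Wiles method for coherent cohomology (see \cite{CG18} and \cite{AH21}), one localizes at a maximal ideal whose Galois representation is irreducible. One then wants the first two groups to agree, because duality exchanges the two extensions and vanishing theorems treat them separately. The problem is therefore to show that every system of Hecke eigenvalues in $H^i(D,\ca E)$, \emph{including those of torsion classes}, comes from a proper Levi subgroup.

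\subsubsection*{Background on boundary cohomology}
In characteristic $0$, the cohomology of $D$ was analyzed by Harris and Zucker \cite{HZ94}, \cite{HZ01}, who cover $D$ by closed strata indexed by parabolic subgroups. For Betti cohomology with torsion coefficients, the analogous problem for the Borel--Serre boundary was treated by Newton and Thorne \cite{NT16}.

The closest earlier work is that of Atanasov and Harris \cite[\S\S 7--8]{AH21}. They prove that the integral coherent boundary cohomology is Eisenstein for unitary similitude groups with hyperspecial level at $p$. Their proof follows Harris--Zucker and uses the geometry of integral Kuga varieties. Ortiz carried it over to $\mathrm{GSp}_4$, again at hyperspecial level (see \cite{Ort24} and \cite[Thm.~4.2]{Ort26}). As far as we know, the problem has remained open for general Hodge-type data, and in higher rank at primes of bad reduction. Models with bad reduction are needed, for instance, in higher Hida theory \cite{Pil20}.

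\subsubsection*{Main results}
Each boundary stratum of the minimal compactification corresponds to a parabolic subgroup $Q$ of $G$. Its Levi subgroup $M$ is an almost direct product of a linear factor $L$ and a hermitian factor $G_h$. We call a mod $p$ eigensystem of $G$ \emph{Eisenstein} if, away from finitely many primes, it is induced from an eigensystem of some such $M$ whose restriction to $L$ occurs in the mod $p$ Betti cohomology of $L$, and whose restriction to $G_h$ comes from a holomorphic cusp form in characteristic $0$ (Definition \ref{def-eisenstein}).

Our coefficients are the \emph{admissible} bundles of Definition \ref{def-admissible}. At every level, they include the bundles built from direct summands of the Hodge bundle by polynomial functors, duals and tensor products. At hyperspecial level, they include all automorphic vector bundles.

\begin{thmA}[Theorem \ref{thm-main}]
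Let $(G,X)$ be of Hodge type, let $p>2$, and let $K_p$ be any compact open subgroup of $G(\Q_p)$. Let $\Stor$ be as in \S\ref{subsec-models}, let $\ca E$ be admissible, and let $R$ be $\ca O$ or a quotient of $\ca O$. Then every eigensystem occurring in $H^i(D_R,\ca E)$ is Eisenstein. If $\m$ is not Eisenstein, then
$$H^i(\Stor_R,\ca E^{\sub})_\m\longrightarrow H^i(\Stor_R,\ca E)_\m$$
is an isomorphism for all $i$.
\end{thmA}

There is no condition on the weight, on the size of $p$ beyond $p>2$, or on the ramification of $G$ at $p$. The special fiber need not be reduced. Together with the known existence of Galois representations, Theorem A gives the following.

\begin{thmB}[Theorem \ref{thm-galois}]
Let $G$ be a symplectic similitude group over a totally real field, or a unitary similitude group over a CM field containing an imaginary quadratic field. Then every eigensystem occurring in $H^i(D_R,\ca E)$ has a reducible standard Galois representation. In particular, the isomorphism of Theorem A holds whenever $\m$ has an irreducible one.
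\end{thmB}

\begin{rkS}
In the symplectic case, the Galois representations that we quote rest on Arthur's classification, as they do in \cite{Sch15}. Theorem A does not use it. The assumption $p>2$ enters only through Theorem \ref{thm-zip}(2). We do not consider Hecke operators at $p$.
\end{rkS}

\subsubsection*{Method}
We do not compute the cohomology of closed boundary strata. Instead, we reduce to finitely many points of the minimal compactification $\Smin$. Let $\pi:\Stor\to\Smin$ be the projection.

First, we allow as coefficients all coherent sheaves on the stack of zips, and we choose one of minimal support in whose boundary cohomology $\m$ occurs. A Hasse invariant then acts bijectively on the $\m$-part. Raising the weight in this way goes back to \cite{ERX17}, \cite{Box15} and \cite{GK19}. We also \emph{lower} the weight towards $-\infty$. This forces the class to be a section of $R^i\pi_*$ with finite support (Proposition \ref{prop-finite-support}).

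Next, we show that such a section is determined by its constant term (Proposition \ref{prop-contraction}). For this we use a branch of a Hecke correspondence that fixes a boundary stratum and contracts its formal neighborhood. The argument is a geometric form of the standard proof that the unipotent radical acts trivially on an admissible representation of a parabolic group.

Finally, constant terms are given by the cohomology of an arithmetic group with coefficients in the cohomology of a proper family $C\to B$. At deep level, this family need not be a torsor under an abelian scheme. We show that it has a finite flat cover by the product of an abelian scheme and a finite scheme, which is enough (Proposition \ref{prop-boundary-sheaves}).

\subsection*{Organization of the paper}
Section \ref{sec-models} introduces the models, the coefficients and the Hecke operators. Section \ref{sec-charts} studies the boundary charts. Section \ref{sec-reduction} reduces the problem to constant terms. Section \ref{sec-eigen} determines their eigensystems and proves Theorem A. Section \ref{sec-galois} proves Theorem B.

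\subsection*{Notation and conventions}
\begin{itemize}[leftmargin=*]
\item We fix an odd prime $p$ and a place of the reflex field above it. Let $\ca O$ be the completed strict henselization at this place, with uniformizer $\varpi$ and residue field $k=\overline{\mathbb F}_p$. We identify an algebraic closure of $\ca O[1/p]$ with $\mathbb C$ over the reflex field.
\item We fix a connected component $X^+$ of $X$. A subscript $+$ on a group denotes the stabilizer of $X^+$.
\item $S$ is a finite set of primes containing $p$, and $\Q_S=\prod_{\ell\in S}\Q_\ell$. We write $K=K_SK_G$, with $K_G$ a product of hyperspecial subgroups outside $S$. For a $\Q$-group $H$, we put $\mbf H:=H(\A^S)$.
\item For $H$ reductive and $K_H\subset\mbf H$ hyperspecial, $\T(H)$ is the spherical Hecke algebra over $\ca O$. The double coset $T_x$ acts on functions by $T_x\varphi=\sum_{y\in K_HxK_H/K_H}\varphi(\,\cdot\,y)$. An \emph{eigensystem} is a homomorphism of $\ca O$-algebras $\T(H)\to k$, which we identify with its kernel. It \emph{occurs} in a module if the localization is nonzero.
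\item For a coherent sheaf $\ca A$ on a $k$-scheme of finite type, $\Gf(\ca A)$ is the finite-dimensional space of sections with finite support.
\end{itemize}

\section{Integral models and Hecke operators}\label{sec-models}
This section collects the geometric results that we use and defines our coefficients.

\subsection{Integral models}\label{subsec-models}
Choose a group $K_p^0\supset K_p$ that is an intersection of finitely many Bruhat--Tits stabilizers. This is always possible, since a compact subgroup fixes a point of the building. As in \cite[\S4.2]{Wu25}, choose a Hodge embedding $G\hookrightarrow\mathrm{GSp}(V)$, with $\dim V=2d$, and a self-dual lattice in $V$ whose stabilizer in $G(\Q_p)$ is $K_p^0$. If $K_p^0$ is hyperspecial, we take an embedding that extends to a closed immersion of reductive group schemes at $p$. Our results hold for every such choice.

The model of level $K$ is the normalization of the Siegel model in the Shimura variety, base changed to $\ca O$. By \cite[Thm.~4.1.5, Rmk.~4.1.6 and Thm.~5.2.11]{Mad19}, it has normal compactifications and a proper morphism $\pi:\Stor\to\Smin$ with $\pi_*\ca O_{\Stor}=\ca O_{\Smin}$. Here $\Sigma$ is a complete admissible cone decomposition without self-intersections, refining the pullback of a smooth one for the Siegel variety. The reduced boundary $D$ is flat over $\ca O$.

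Let $\uo$ be the Hodge bundle, of rank $d$, of the semi-abelian scheme pulled back from the Siegel compactification. Its determinant $\omega$ descends to an ample line bundle on the projective scheme $\Smin$. The bundle $\uo$ and the similitude line form a torsor under $\GL_d\times\Gm$. We write $\uo(\kappa)$ for the bundle attached to a representation $\kappa$ of this group. A bundle is \emph{equivariant} if it is given compatibly for all $(K^p,\Sigma)$, with an action of $\mbf G$ lifting the Hecke action.

\subsection{Zips and admissible bundles}
Let $\ca Z=[E\backslash\mathrm{GSp}_{2d,k}]$ be the stack of symplectic zips of Siegel type. It is smooth and has finitely many points. The zip group $E$ is an extension of $\GL_d\times\Gm$ by a unipotent group. Write $\ca V(\xi)$ for the bundle on $\ca Z$ attached to a representation $\xi$ of $E$, and write $\omega$ also for the Hodge line bundle on $\ca Z$.

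\begin{thm}[{Goldring--Koskivirta, \cite[Cor.~I.2.1 and Thm.~I.2.5]{GK19}}]\label{thm-zip}\
\begin{enumerate}
\item On every reduced irreducible closed substack of $\ca Z$, some positive power of $\omega$ has a nonzero section.
\item For a suitable cone decomposition, the zip morphism of the Siegel variety over $k$ extends to the toroidal compactification. The extension is invariant under the prime-to-$p$ Hecke action. It pulls $\ca V(\kappa)$ back to $\uo(\kappa)$ for every representation $\kappa$ of $\GL_d\times\Gm$.
\end{enumerate}
\end{thm}

Refining $\Sigma$ does not change the cohomology groups that we study (see \S\ref{subsec-hecke}). So we may assume that there is a Hecke-invariant morphism $\zeta:\Stor_k\to\ca Z$. It need not be flat, and we always use the derived pullback. For a coherent sheaf $\ca F$ on $\ca Z$, the complex $L\zeta^*\ca F$ is perfect, because $\ca Z$ is smooth.

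\begin{lem}\label{lem-resolution}
Every coherent sheaf on $\ca Z$ has a left resolution by bundles $\ca V(\xi)$. Each $\zeta^*\ca V(\xi)$ has a finite equivariant filtration with graded pieces of the form $\uo(\kappa)$.
\end{lem}
\begin{proof}
A coherent sheaf on $\ca Z$ is a finitely generated $E$-equivariant module on the affine scheme $\mathrm{GSp}_{2d,k}$. It is generated by a finite-dimensional $E$-stable subspace $\xi$, so it is a quotient of $\ca V(\xi)$. Repeat with the kernel. The second statement holds because irreducible representations of $E$ factor through $\GL_d\times\Gm$.
\end{proof}

\begin{definition}\label{def-admissible}
An equivariant vector bundle $\ca E$ on $\Stor$ is \textbf{admissible} if $\ca E_k$ has a finite equivariant filtration by subbundles with the following property. Each graded piece has an equivariant left resolution, possibly infinite, by direct summands of pullbacks of vector bundles on $\ca Z$.
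\end{definition}

Direct summands of the bundles $\uo(\kappa)$ are admissible. At hyperspecial level, the canonical extension attached to any finite free representation of the Hodge parabolic $P_\mu$ is admissible too. Indeed, modulo $\varpi$ such a representation is filtered by representations of the Levi quotient $M_\mu$. This is a closed reductive subgroup of $\GL_d\times\Gm$, so the quotient by it is affine. Hence every representation of $M_\mu$ over $k$ is a quotient of a representation of $\GL_d\times\Gm$, and repeating this gives a resolution.

\subsection{Hecke operators}\label{subsec-hecke}
Let $f:\ca X'\to\ca X$ be a finite surjective morphism of normal spaces flat over $\ca O$, sending components onto components. Let $Y\subset\ca X$ be reduced and closed, and let $Y'$ be its reduced preimage. The trace sends the ideal of $Y'$ into the ideal of $Y$. So it induces
\begin{equation}\label{eq-trace}
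\Tr:f_*\ca O_{Y'}\to\ca O_Y,\qquad \Tr\circ f^*=\deg f.
\end{equation}
If instead $f$ is given by a subdivision of $\Sigma$, then $Rf_*$ preserves the structure sheaf and the ideal of the boundary. This is a statement about torus embeddings; see \cite[Ch.~I, \S3]{KKMS73}.

For $x\in\mbf G$, put $K'=K\cap xKx^{-1}$. Let $p_1$ be the projection from level $K'$ to level $K$, and let $p_2$ be right translation by $x$. At level $K'$, we use the coarsest common refinement of the two pullbacks of $\Sigma$. Then $p_1$ is a subdivision followed by a finite map, so we get a trace $Rp_{1*}\ca O_{D'}\to\ca O_D$. Pullback by $p_2$ followed by this trace defines the usual action of $\T(G)$ (cf.~\cite[\S8.1]{GK19}) on $H^i(D,\ca E)$, and likewise on
$$\mathsf H^i(\ca F):=H^i(D_k,L\zeta^*\ca F).$$
The functors $\mathsf H^i$ turn short exact sequences of coherent sheaves on $\ca Z$ into long exact sequences of finite-dimensional $\T(G)$-modules.

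These operators are local on $\Smin$, where $p_1$ and $p_2$ are finite. Given a scheme with a family of finite correspondences $(p_1,p_2)$, a \emph{Hecke sheaf} is a coherent sheaf $\ca A$ with a map $p_{1*}p_2^*\ca A\to\ca A$ for each of them. Hecke sheaves form an abelian category. The operators act on global sections and preserve those with finite support. The construction above makes
$$\ca R^i(\ca F):=R^i\pi_*\bigl(L\zeta^*\ca F\otimes^L\ca O_{D_k}\bigr)$$
a Hecke sheaf on $\Smin_k$.

\section{Boundary charts}\label{sec-charts}
We now recall the structure of the boundary in adelic form and study the coherent cohomology of the charts. Let $Q$ run over representatives of the finitely many conjugacy classes of proper admissible $\Q$-parabolic subgroups of $G$ \cite[Def.~4.5]{Pin89}.

\subsection{Groups}
Let $N$ be the unipotent radical of $Q$ and let $U$ be its center. The weight filtration that $Q$ defines on $V$ is split by a cocharacter $\delta:\Gm\to Q$ over $\Q$, with weights $1,0,-1$ on $\mathrm{gr}_{-2}V$, $\mathrm{gr}_{-1}V$, $\mathrm{gr}_0V$. It acts with weight $1$ on $N/U$ and with weight $2$ on $U$. Its centralizer $M$ is a Levi subgroup of $Q$.

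Let $P_1\subset Q$ be the normal subgroup in Pink's rational boundary component \cite[Ch.~4]{Pin89}. As in \cite[Rmk.~4.11]{Pin89} and \cite[\S1.4]{Wu25}, it is convenient to allow a larger group. We fix a connected normal $\Q$-subgroup $P$ of $Q$ that contains $P_1$ and has $(P/P_1)(\mathbb R)$ compact. For example, $P=P_1$ will do. Put $G_h:=P\cap M$, and fix a connected normal subgroup $L$ of $M$ such that $L\times G_h\to M$ is an isogeny.

Let $I_Q$ be a set of representatives of the finite set $Q(\Q)_+\backslash G(\A)/K$. We are free to enlarge $S$, and we do so until the following conditions hold for every $Q$.
\begin{itemize}
\item We can take $I_Q\subset G(\Q_S)$.
\item The groups above and $\delta$ have good reduction outside $S$. With $K_H:=\mbf H\cap K_G$, the groups $K_M$, $K_L$ and $K_{G_h}$ are hyperspecial, $K_Q=K_N\rtimes K_M$, and $\mbf G=\mbf QK_G$.
\end{itemize}
Let $\Sat:\T(G)\to\T(M)$ be the unnormalized Satake transform, $\Sat(f)(y)=\sum_{u\in\mbf N/K_N}f(yu)$. For $H=L$ or $G_h$ and $x\in\mbf H$, the Cartan decomposition shows that
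\begin{equation}\label{eq-cosets}
K_HxK_H/K_H\longrightarrow K_MxK_M/K_M
\end{equation}
is bijective. So $T_x\mapsto T_x$ is a homomorphism $\T(H)\to\T(M)$. We write $\n_L$ and $\n_h$ for the resulting restrictions of an eigensystem $\n$ of $M$.

For a small compact open subgroup $J_S\subset L(\Q_S)$, put $\Lambda=L(\Q)_+\cap J_S$. Let $X_\Lambda$ be the quotient by $\Lambda$ of the product of $\mbf L/K_L$ with the symmetric space of $L$. It is a Hecke-stable union of components of a locally symmetric space of level $J_SK_L$. It has the homotopy type of a finite complex, and
$$H^*(X_\Lambda,k)=H^*\bigl(\Lambda,\Fun(\mbf L/K_L,k)\bigr).$$

\begin{definition}\label{def-eisenstein}
An eigensystem $\m$ of $G$ is \textbf{Eisenstein} if, after enlarging $S$, we have $\m=\n\circ\Sat$ for some $Q$ and some eigensystem $\n$ of $M$ such that:
\begin{enumerate}
\item $\n_L$ occurs in $H^*(X_\Lambda,k)$ for some $\Lambda$;
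\item $\n_h$ is the reduction of the eigenvalues of a holomorphic cusp form on $G_h$ whose weight is in the discrete series range.
\end{enumerate}
\end{definition}
The definition depends on the choice of $(P,L)$ for each $Q$. Theorem A holds for every choice.

\subsection{The charts}\label{subsec-charts}
Let $\ca D^+$ be the connected domain of the boundary component attached to $(Q,X^+)$. The space
$$P(\Q)_+\backslash\ca D^+\times G(\A)/K$$
is an infinite disjoint union of Pink's boundary mixed Shimura varieties. For $P=P_1$, this is their definition. In general, $P(\Q)_+/P_1(\Q)_+$ permutes them freely, since the stabilizers are neat arithmetic subgroups of a compact group.

Let $\Xi$ be the disjoint union of their integral models. Let $\Xi\to C\xrightarrow{q}B$ be the tower of models obtained by dividing by $U$ and by $N$. These schemes are normal and flat over $\ca O$. The discrete group
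$$\Delta:=Q(\Q)_+/P(\Q)_+$$
acts on the tower. For $g\in I_Q$, let $B_g$ be the part of $B$ lying over $P(\A)gK$. It is a model of a Shimura variety for $G_h$, where we allow compact factors. The $\Delta$-translates of the $B_g$ cover $B$.

We use the following facts from \cite[\S4.1 and \S5.2]{Mad19}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The map $\Xi\to C$ is a torsor under a split torus on each component, and $q$ is proper. At level $K_p^0$, the map $q$ is a torsor under an abelian scheme, extending the torsor structure in characteristic $0$ (\cite[Thm.~4.1.5(1)]{Mad19}; see also \cite[Prop.~4.30(1)]{Wu25}).
\item\label{B2} The union $Z=Z_Q$ of the strata of type $Q$ in $\Smin$ is $\Delta\backslash B$, and $t:B\to Z$ is finite on each $B_g$. Let $\Sigma^+$ be the set of cones whose interiors lie in the open cone of $Q$. Let $Y$ be the union of the corresponding strata of the torus embedding $\Xi(\Sigma)$. Then $\Delta$ acts freely on $Y$, and the reduced preimage of $Z$ in $\Stor$ is $Z^{\Sigma}=\Delta\backslash Y$. The completion of $\Stor$ along $Z^\Sigma$ is the quotient by $\Delta$ of the completion of $\Xi(\Sigma)$ along $Y$, compatibly with boundaries. (For the gluing over $\Sigma^+$, see \cite[Prop.~2.1.3]{LS18}.)
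\item\label{B3} These identifications are compatible with changes of level and right translations away from $p$. The resulting maps between the schemes $B$ are finite \'etale.
\item\label{B4} The Siegel chart provides a semi-abelian scheme $\ca G$ on $C$, an extension of an abelian scheme $\ca G^{ab}$ by a torus $\ca G^{t}$, both defined over $B$. The morphism $C\to\underline{\mathrm{Hom}}(X^*(\ca G^t),\ca G^{ab,\vee})$ classifying this extension is finite. On the completion in \ref{B2}, the bundle $\uo$ is equivariantly the pullback of the Hodge bundle of $\ca G$.
\end{enumerate}

We have $\mbf G/K_G=\mbf Q/K_Q$. For an open subgroup $J$ of a conjugate of $K_Q$, let $\Xi_J\to C_J\to B_J$ be the analogous tower with
$$\Xi_J(\mathbb C)=P(\Q)_+\backslash\ca D^+\times G(\Q_S)/K_S\times\mbf Q/J.$$
The group $\Delta\times\mbf Q$ acts on these towers as $J$ varies, and $\mbf N$ acts trivially on $\{B_J\}$. The set $\mbf Q\cap K_GxK_G$ is a finite union of double cosets $K_QyK_Q$. On the charts, the correspondence $T_x$ is accordingly the disjoint union of the correspondences
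\begin{equation}\label{eq-Q-correspondence}
T^Q_y:\qquad\Xi\xleftarrow{\ p_1\ }\Xi_{K_Q\cap yK_Qy^{-1}}\xrightarrow{\ p_2\ }\Xi.
\end{equation}

\subsection{The toric direction}
The following computation is standard (cf.~\cite{HZ94}). Let $\psi:Y\to C$ be the projection.

\begin{lem}\label{lem-toric}
The natural map $\ca O_{C_k}\to R\psi_*\ca O_{Y_k}$ is an isomorphism.
\end{lem}
\begin{proof}
We work over an affine open of $C_k$ on which the torus torsor is trivial. For $\sigma\in\Sigma^+$, let $V(\sigma)$ be the closure of the $\sigma$-stratum. It is a proper toric scheme over the base, so $R\psi_*\ca O_{V(\sigma)}=\ca O_{C_k}$. Consider the complex
$$0\to\ca O_{Y_k}\to\prod_{\sigma_0}\ca O_{V(\sigma_0)}\to\prod_{\sigma_0<\sigma_1}\ca O_{V(\sigma_1)}\to\cdots,$$
indexed by chains in $\Sigma^+$. On the affine chart of a cone $\tau$, a character $\chi\in\tau^\vee$ appears in $\ca O_{V(\sigma)}$ exactly when $\sigma\subset\tau\cap\chi^\perp$. The set of such $\sigma\in\Sigma^+$ is empty if $\chi$ does not appear in $\ca O_{Y_k}$, and it has a largest element otherwise. So the complex is exact.

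Hence $R\psi_*\ca O_{Y_k}$ is the cochain complex of the poset $\Sigma^+$ with coefficients in $\ca O_{C_k}$. The nerve of this poset is homotopy equivalent to the open cone, which is convex.
\end{proof}

\subsection{The abelian direction}\label{subsec-abelian}
Let $\kappa$ be a representation of $\GL_d\times\Gm$ over $k$. By \ref{B4}, the restriction of $\uo(\kappa)$ to $Y_k$ comes from $C_k$. The extension structure of $\ca G$ gives it an equivariant filtration whose graded pieces come from bundles $\ca U$ on $B_k$. Each $\ca U$ is attached to an irreducible representation of $\GL_e\times\GL_{d-e}\times\Gm$, applied to the Hodge bundles of $\ca G^t$ and $\ca G^{ab}$ and to the similitude line. We call the sheaves
$$\ca W=R^bq_*\ca O_{C_k}\otimes\ca U$$
\emph{boundary sheaves}. They have analogues $\ca W_J$ at every level $J$.

Let $g\in I_Q$, and let $\gamma\in L(\Q)_+$ lie in $gK_Sg^{-1}$ at the primes of $S$. Compose the action of $\gamma$ through $\Delta$ with right translation by $\gamma^{-1}\in\mbf Q$. The result preserves the part of the tower over $g$, where it is given by conjugation by $\gamma$. It is the identity on $B_g$, because $L$ commutes with $G_h$. In this way, $\gamma$ acts linearly on $\ca W|_{B_g}$, commuting with $\mbf G_h$.

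An \emph{automorphic lattice} on $B_g$ will mean a $\mbf G_h$-equivariant coherent sheaf, flat over $\ca O$, of the following kind. Its generic fiber is the direct image of a completely reducible automorphic vector bundle from a finite union of Shimura varieties for $G_h$ with smaller level at $S$.

\begin{prop}\label{prop-boundary-sheaves}
Let $\ca W$ be a boundary sheaf.
\begin{enumerate}
\item For $J'\subset J$, the sheaf $\ca W_{J'}$ is the pullback of $\ca W_J$ to $B_{J'}$.
\item Let $g\in I_Q$, and let $\Lambda=L(\Q)_+\cap J_S$ with $J_S$ sufficiently small. Then $\ca W|_{B_g}$ has a finite filtration stable under $\Lambda\times\mbf G_h$. The group $\Lambda$ acts trivially on each graded piece, and each graded piece is a $\mbf G_h$-equivariant subquotient of an automorphic lattice.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $g$. Call $J\subset K_Q$ \emph{split} if it has the form $J_N\rtimes J_M$. Split subgroups are cofinal. Take $J$ split, and write $C\to B$ for the part of the tower over $g$ at this level.

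\emph{Step 1: a finite map to an abelian scheme.} Let $C^0$ be the pullback to $B$ of the corresponding scheme at level $K_p^0$. By \ref{B1}, it is a torsor under an abelian scheme $A^0$. The generic fibers of $C$ and $C^0$ are torsors under the abelian schemes attached to lattices $\Omega\subset\Omega^0$ in $(N/U)(\A)$. Choose positive integers $m_1$ and $m$, with prime factors in $S$, such that:
\begin{itemize}
\item in $(P/U)(\A)=(N/U)(\A)\rtimes G_h(\A)$, the image of the level group has all its first components in $m_1^{-1}\Omega^0$;
\item $mm_1^{-1}\Omega^0\subset\Omega$.
\end{itemize}
These integers can be chosen independently of $J$.

Put $A:=C^0/A^0[m_1]$. By the first condition, the inclusion $G_h\subset P$ gives a section of the generic fiber of $A\to B$. Along the preimage of this section in $C^0$, the mixed Hodge structure on $V$ is split over $\Q$, so the extension class of $\ca G$ is torsion. By \ref{B4}, the closure of this preimage is finite over $B$. The closure of the section in $A$ is therefore finite and birational over the normal scheme $B$, so it is a section. Thus $A$ is an abelian scheme, and we have a finite map $f:C\to A$.

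\emph{Step 2: a flat cover.} By the second condition, $A$ acts on $C$ over the generic fiber, with
$$f(a\cdot c)=ma+f(c).$$
The action extends over $\ca O$, because $A\times_BC$ is normal and $f$ is finite. Let $T:=f^{-1}(0)$, a finite $B$-scheme. The action map $A\times_BT\to C$ is the base change of $[m]:A\to A$ along $f$. So it is a torsor under $A[m]$. In particular, $T$ is flat over $\ca O$. The \v Cech nerve of this cover has terms $A\times_BT\times_BA[m]^j$. Flat descent on the special fiber gives a spectral sequence
\begin{equation}\label{eq-descent}
E_1^{j,b}=\Bigl({\textstyle\bigwedge^b}\mathrm{Lie}(A^\vee)\otimes\ca O_T\otimes\ca O_{A[m]}^{\otimes j}\Bigr)\otimes_{\ca O}k\ \Longrightarrow\ R^{j+b}q_*\ca O_{C_k}.
\end{equation}

\emph{Step 3: change of level.} Let $J'\subset J$ be split. After base change to the cover of $B$ at level $J'$, the map $A_{J'}\to A_J$ is an isogeny of degree prime to $S$. The map $C_{J'}\to C_J$ is its base change along $f$, as one sees on generic fibers and then by normality. So $T$, $A[m]$ and $\mathrm{Lie}(A^\vee)$ do not change. By (\ref{eq-descent}), statement (1) holds over $g$ for split levels.

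For any open $J\subset K_Q$, choose a split $J''\subset J$. After \'etale base change to level $J''$, we have maps $\ca W_{K_Q}\to\ca W_J\to\ca W_{J''}$. They are induced by finite maps of degree prime to $p$, so they are injective by (\ref{eq-trace}). Their composition is bijective, so both are. Translating by $\Delta\times\mbf Q$ gives (1) in general.

\emph{Step 4: the filtration.} Steps 1 and 2 commute with change of split level and with conjugation. So (\ref{eq-descent}) is equivariant under $\Lambda\times\mbf G_h$. The generic fibers of $T$ and $A[m]$ are finite \'etale covers attached to finite sets on which the level group of $G_h$ acts through its part at $S$. The generic fiber of $\mathrm{Lie}(A^\vee)$ is an automorphic bundle. Also, $\ca U$ is a subbundle of the reduction of a locally free automorphic lattice, since an irreducible representation embeds in a dual Weyl module. Hence $E_1^{j,b}\otimes\ca U$ is a subquotient of an automorphic lattice.

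Finally, let $J_S$ be small. Then $\gamma\in\Lambda$ acts on $A$ by a quasi-isogeny of degree prime to $S$ that is congruent to $1$ modulo $pm$. Here we use that homomorphisms of abelian schemes extend over a normal base \cite[I, Prop.~2.7]{FC90}. Likewise, it acts on $\ca G^t$, on $\ca G^{ab}$ and on the similitude line by elements congruent to $1$ modulo $p$. So it acts trivially on $A[m]$, on $\mathrm{Lie}(A^\vee)\otimes k$ and on $\ca U$. On the generic fiber of $T$, it acts through the group $m_1^{-1}\Omega^0/\Omega$, which is killed by $m$. So it acts trivially there, and hence on $T$ by flatness. The filtration given by (\ref{eq-descent}) proves (2).
\end{proof}

By part (1), a boundary sheaf is a $\Delta\times\mbf Q$-equivariant sheaf on the tower $\{B_J\}$. The subgroup $K_N$ acts trivially on it, since the sheaf comes from level $K_Q$. The conjugates of $K_N$ exhaust $\mbf N$, so the action factors through $\Delta\times\mbf M$.

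\section{Reduction to constant terms}\label{sec-reduction}
For a coherent sheaf $\ca F$ on $\ca Z$, define the \emph{constant term} along $Q$ by
$$\ca C^i_Q(\ca F):=R^i\pi_*\bigl(L\zeta^*\ca F\otimes^L\ca O_{Z^\Sigma_k}\bigr).$$
It is a coherent sheaf on $Z_k$, independent of $\Sigma$ by Lemmas \ref{lem-resolution} and \ref{lem-toric}. By (\ref{eq-trace}), it is a Hecke sheaf, and restriction from $D_k$ to $Z^\Sigma_k$ is Hecke-equivariant. In this section, we show that every boundary eigensystem occurs in the finitely supported sections of a constant term.

\subsection{Sections with finite support}

\begin{prop}\label{prop-finite-support}
Suppose that $\m$ occurs in $\mathsf H^*(\ca F)$ for some coherent sheaf $\ca F$ on $\ca Z$. Then there are $\ca F$ and $i$ such that $\m$ occurs in $\Gf(\ca R^i(\ca F)\otimes\omega^n)$ for infinitely many $n>0$.
\end{prop}
\begin{proof}
Among the sheaves with $\mathsf H^*(\ca F)_\m\neq0$, choose one with minimal support. It has a finite filtration by modules on the reduced irreducible components of its support. So we may assume that $\ca F$ is a module on one reduced irreducible closed substack, equal to its support. Fix $i$ with $\mathsf H^i(\ca F)_\m\ne0$.

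By Theorem \ref{thm-zip}(1), this substack has a nonzero section $h$ of $\omega^c$ for some $c>0$. For every $n\in\mathbb Z$, the kernel and cokernel of $h:\ca F\otimes\omega^n\to\ca F\otimes\omega^{n+c}$ have smaller support. By minimality,
\begin{equation}\label{eq-hasse}
h:\mathsf H^i(\ca F\otimes\omega^n)_\m\xrightarrow{\ \sim\ }\mathsf H^i(\ca F\otimes\omega^{n+c})_\m\qquad\text{for all }n\in\mathbb Z.
\end{equation}

Put $\ca R=\ca R^i(\ca F)$. The Leray spectral sequence gives Hecke-equivariant edge maps
$$e_n:\mathsf H^i(\ca F\otimes\omega^n)\longrightarrow H^0(\Smin_k,\ca R\otimes\omega^n).$$
They intertwine $h$ with the sheaf map $\ca R\otimes\omega^n\to\ca R\otimes\omega^{n+c}$ that $h$ induces. For $n\gg0$, the map $e_n$ is bijective by Serre vanishing. For $n\ll0$, every section of $\ca R\otimes\omega^n$ has finite support. Indeed, the quotient of $\ca R$ by its largest subsheaf of finite length has no closed associated points, so its very negative twists have no sections.

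Let $n\gg0$ be a multiple of $c$, and let $s\in\mathsf H^i(\ca F\otimes\omega^n)_\m$. By (\ref{eq-hasse}), we can write $s=h^js'$ with $j$ as large as we like. Then $e_n(s)=h^je_{n-jc}(s')$ has finite support. So the nonzero module $\mathsf H^i(\ca F\otimes\omega^n)_\m$ embeds in $\Gf(\ca R\otimes\omega^n)$.
\end{proof}

\subsection{A contracting correspondence}
Fix $Q$. Let $\mathfrak X$ be the completion of $\Stor$ along $Z^\Sigma$, and let $\mathfrak S$ be the completion of $\Smin$ along $Z$. Let $\ca J\subset\ca O_{\mathfrak X}$ be the ideal of $Z^\Sigma$.

\begin{lem}\label{lem-theta}
There are compatible finite endomorphisms $\theta$ of $\mathfrak X$ and $\mathfrak S$ such that:
\begin{enumerate}
\item $\theta$ is the identity on $Z$, and $\theta^*\ca J\subset\ca J^2$;
\item $\theta$ preserves $D$, and $\ca O_D\to\theta_*\ca O_D$ has a linear left inverse;
\item $\zeta\circ\theta\cong\zeta$ on $\mathfrak X_k$.
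\end{enumerate}
\end{lem}
\begin{proof}
By Dirichlet's theorem, there is a prime $\ell\notin S$ with $\delta(\ell)\in gK_Sg^{-1}$ for all $g\in I_Q$. Let $x\in\mbf M$ be equal to $\delta(\ell)$ at $\ell$ and to $1$ elsewhere. Then $xK_Qx^{-1}\subset K_Q$, with index a power of $\ell$. So in the correspondence $T_x^Q$ of (\ref{eq-Q-correspondence}), the map $p_2$ is an isomorphism. Put $\theta=p_1\circ p_2^{-1}$. It is a finite $\Delta$-equivariant endomorphism of $\Xi$, given on complex points by $[\tau,y]\mapsto[\tau,yx^{-1}]$.

For $g\in I_Q$, we have $gx^{-1}K=\delta(\ell)^{-1}gK$. The element $\delta(\ell)\in Q(\Q)_+$ acts trivially on the domain of $G_h$, so $\theta$ induces the identity on $Z$. It acts on $U$ by the scalar $\ell^2$, so the pullbacks of $\Sigma$ by $p_1$ and $p_2$ agree on this chart. Hence $\theta$ extends to a finite endomorphism of $\Xi(\Sigma)$. It pulls each monomial back to a unit times the $\ell^2$-th power of a monomial, so $\theta^*\ca J\subset\ca J^2$.

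By \ref{B2} and \ref{B3}, $\theta$ descends to $\mathfrak X$. There it is again $p_1\circ p_2^{-1}$, for the completion of the global correspondence $T_x$ along a union of strata. This gives (3), since $\zeta$ is Hecke-invariant. The structure sheaf of a minimal compactification is the direct image of that of the toroidal one. So $p_2$ is also an isomorphism on the completed minimal compactifications, where $p_1$ is finite. This defines $\theta$ on $\mathfrak S$. Finally, (2) follows from (\ref{eq-trace}), because $\deg\theta$ is a power of $\ell$.
\end{proof}

\begin{prop}\label{prop-contraction}
For every coherent sheaf $\ca F$ on $\ca Z$, the restriction map
$$\Gf(\ca R^i(\ca F))\longrightarrow\bigoplus_Q\Gf(\ca C_Q^i(\ca F))$$
is injective.
\end{prop}
\begin{proof}
The sheaf $\ca R=\ca R^i(\ca F)$ is supported on the boundary. So it suffices to treat the finite-dimensional space $W$ of sections supported at one closed point $z\in Z_Q$. By the theorem on formal functions, the completion of $\ca R$ along $Z$ is
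$$\widehat{\ca R}=\varprojlim_n\ca R_n,\qquad\ca R_n:=R^i\pi_*\bigl(L\zeta^*\ca F\otimes^L\ca O_{D_k}/\ca J^n\bigr).$$
We have $\ca R_1=\ca C^i_Q(\ca F)$. The space $W$ is identified with the sections of $\widehat{\ca R}$ killed by a power of the ideal of $z$.

By Lemma \ref{lem-theta}(3), pullback by $\theta$ is a $k$-linear operator $\theta^*$ on sections of $\widehat{\ca R}$. It is injective by Lemma \ref{lem-theta}(2) and the projection formula. It preserves $W$, because $\theta$ is finite on $\mathfrak S$ and is the identity on $Z$. By Lemma \ref{lem-theta}(1), if a section $s$ vanishes in $\ca R_n$, then $\theta^*s$ vanishes in $\ca R_{2n}$.

Let $W'\subset W$ be the subspace of sections that vanish in $\ca R_1$. It is stable under $\theta^*$ and finite-dimensional, so $\theta^*W'=W'$. Hence $W'=(\theta^*)^jW'$ vanishes in $\ca R_{2^j}$ for every $j$. This gives $W'=0$.
\end{proof}

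\section{Eigensystems of constant terms}\label{sec-eigen}
We fix $Q$. We first pass from $G$ to $M$, and then treat the two factors of $M$ separately.

\subsection{The Satake transform}
For a boundary sheaf $\ca W$ and $a\geq0$, consider the sheaf
\begin{equation}\label{eq-K}
\ca K:=H^a(\Delta,t_*\ca W)
\end{equation}
on $Z_k$. Let $\Gamma_g$ be the stabilizer of $B_g$ in $\Delta$, and let $Z_g=t(B_g)$. By Shapiro's lemma,
\begin{equation}\label{eq-Shapiro}
\ca K|_{Z_g}=H^a\bigl(\Gamma_g,t_*(\ca W|_{B_g})\bigr).
\end{equation}
The group $\Gamma_g$ is arithmetic in $M/G_h$, so its trivial module has a resolution by finite free modules. Thus $\ca K$ is coherent, and its formation commutes with completion.

Since $\ca W$ is $\Delta\times\mbf M$-equivariant, $\ca K$ is a Hecke sheaf for the double cosets of $\mbf M$. The relations of $\T(M)$ hold on germs of sections. So $\T(M)$ acts on the sections of $\ca K'\otimes\omega^n$ for every Hecke subquotient $\ca K'$ of $\ca K$.

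\begin{lem}\label{lem-satake}
The Hecke sheaf $\ca C^i_Q(\ca F)$ has a finite filtration whose graded pieces are subquotients of sheaves (\ref{eq-K}). These subquotients are stable under the operators of $\T(M)$, and $\T(G)$ acts on them through $\Sat$.
\end{lem}
\begin{proof}
Apply the resolution and the filtration of Lemma \ref{lem-resolution}, and then the filtration of \S\ref{subsec-abelian}. Only finitely many terms contribute in degree $i$. We are reduced to a bundle $\psi^*q^*\ca U$ on $\Delta\backslash Y_k$. By Lemma \ref{lem-toric}, its higher direct images are the abutment of the spectral sequence
$$E_2^{a,b}=H^a\bigl(\Delta,t_*(R^bq_*\ca O_{C_k}\otimes\ca U)\bigr).$$
It remains to follow the operators $T^Q_y$ of (\ref{eq-Q-correspondence}). They respect the resolution and the filtrations, which are equivariant.

Let $J=K_Q\cap yK_Qy^{-1}$. On functions pulled back from $C_J$, the trace of $\Xi_J(\Sigma)\to\Xi(\Sigma)$ is the trace of $C_J\to C$ multiplied by the degree of the isogeny of tori. So $T^Q_y$ acts on the spectral sequence. By Proposition \ref{prop-boundary-sheaves}(1), pullback along $C_J\to C\times_BB_J$ is bijective on $R^bq_*\ca O_{C_k}$. The trace along this map is therefore its degree times the inverse of pullback. The product of the two degrees is $[K_N:J\cap\mbf N]$. Hence the trace $\ca W_J\to\ca W$ is $[K_N:J\cap\mbf N]$ times the trace of the \'etale cover $B_J\to B$.

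Let $\bar y$ be the image of $y$ in $\mbf M$. It follows that $T^Q_y$ acts on $E_2^{a,b}$ as
$$n(y)\,T_{\bar y},\qquad n(y)=\frac{|K_QyK_Q/K_Q|}{|K_M\bar yK_M/K_M|}.$$
Summing over the double cosets in $\mbf Q\cap K_GxK_G$ gives $\Sat(T_x)$. For $y\in\mbf M$, the number $n(y)$ is the index of an open subgroup of $K_N$, so it is prime to $p$. Thus a subquotient that is stable under all $T^Q_y$ is stable under $\T(M)$.
\end{proof}

\subsection{The linear factor}
In the next two propositions, $\ca K'$ is a Hecke subquotient of (\ref{eq-K}) of finite length.

\begin{prop}\label{prop-linear}
If an eigensystem $\n$ of $M$ occurs in $\Gf(\ca K'\otimes\omega^n)$, then $\n_L$ occurs in $H^*(X_\Lambda,k)$ for some $\Lambda$.
\end{prop}
\begin{proof}
The sheaf $\ca W\otimes\omega^n$ is again a boundary sheaf, so we may take $n=0$. Let $z\in B_g(k)$ with $g\in I_Q$. Lift it to a point $\tilde z$ in the part of the tower $\{B_J\}$ over $P(\A)g$. Let $O_z\subset B(k)$ be the image of $\tilde z\mbf L$. Since $L\to M/G_h$ is finite, we have $\mbf L\cap\mbf G_hK_M=K_L$. So $O_z$ is identified with $\mbf L/K_L$.

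The sets $t(O_z)$ are finite, they partition $Z(k)$, and the operators of $\T(L)$ respect this partition. So for some $z$, the eigensystem $\n_L$ occurs in a subquotient of the sum of the completed stalks of $\ca K$ over $t(O_z)$. By Shapiro's lemma, this sum is
\begin{equation}\label{eq-stalks}
H^a\bigl(\Delta_z,\Fun(\mbf L/K_L,\widehat{\ca W}_z)\bigr),
\end{equation}
where $\Delta_z$ is the stabilizer of the set $O_z$ in $\Delta$. By (\ref{eq-cosets}), $\T(L)$ acts on the function space in the usual way.

Choose $J_S$ as in Proposition \ref{prop-boundary-sheaves}(2). We may take it torsion-free and normalized by the image $J'_S$ of $Q(\Q_S)\cap gK_Sg^{-1}$ in $M(\Q_S)$. Then $\Lambda$ embeds in $\Delta_z$. It is normal there, because every element of $\Delta_z$ is represented in $M(\Q)_+$ by an element lying in $G_h(\Q_S)J'_S$ at $S$. The group $\Lambda$ acts on the function space by left translation on $\mbf L/K_L$ and by the action of \S\ref{subsec-abelian} on $\widehat{\ca W}_z$.

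For each graded piece $\ca W'$ in Proposition \ref{prop-boundary-sheaves}(2), we have
$$H^*\bigl(\Lambda,\Fun(\mbf L/K_L,\widehat{\ca W}'_z)\bigr)=H^*(X_\Lambda,k)\otimes_k\widehat{\ca W}'_z.$$
Let $\mathfrak a\subset\T(L)$ be the annihilator of $H^*(X_\Lambda,k)$. By the long exact sequences of the filtration, and the Hochschild--Serre spectral sequence for $\Lambda\subset\Delta_z$, a power of $\mathfrak a$ kills (\ref{eq-stalks}). Hence $\mathfrak a\subset\n_L$. Since $H^*(X_\Lambda,k)$ is finite-dimensional, $\n_L$ occurs in it.
\end{proof}

\subsection{The hermitian factor}

\begin{prop}\label{prop-hermitian}
There is an $n_0$, depending on $\ca K'$, with the following property. If $n\geq n_0$ and $\n$ occurs in $\Gf(\ca K'\otimes\omega^n)$, then $\n_h$ satisfies Definition \ref{def-eisenstein}(2).
\end{prop}
\begin{proof}
The operators of $\T(G_h)$ preserve each $Z_g$, so we fix $g$. In this proof, Hecke sheaves are taken with respect to these operators. By (\ref{eq-cosets}), they act on $t_*(\ca W|_{B_g})$ through the usual Hecke correspondences of $B_g$, and they commute with $\Gamma_g$.

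Compute (\ref{eq-Shapiro}) with a resolution by finite free modules. This shows that $\ca K|_{Z_g}$ is a Hecke subquotient of a finite sum of copies of $t_*(\ca W|_{B_g})$. By Proposition \ref{prop-boundary-sheaves}(2), the sheaf $\ca K'|_{Z_g}$ then has a finite filtration with graded pieces $\ca A_1/\ca A_2$. Here $\ca A_2\subset\ca A_1\subset t_*\ca A$ are Hecke subsheaves, and $\ca A$ is an automorphic lattice. It suffices to treat one such piece.

Let $\overline Z_g$ be the closure of $Z_g$ in $\Smin$, and let $j:Z_g\to\overline Z_g$ be the inclusion. Choose a coherent extension $\overline{\ca A}_1\subset j_*\ca A_1$. On the generic fiber, the direct image of the subcanonical extension of $\ca A$ is a coherent extension of $t_*\ca A$. After multiplying $\overline{\ca A}_1$ by a power of the ideal of $\overline Z_g\setminus Z_g$, we may assume that its generic fiber lies in this extension. The sections of $\overline{\ca A}_1\otimes\omega^n$ are then holomorphic cusp forms on $G_h$.

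The sheaf $\overline{\ca A}_1$ surjects onto the finite-length sheaf $\ca A_1/\ca A_2$. By Serre vanishing, it does so on global sections after twisting by $\omega^n$ with $n\gg0$. Let $\mathsf S_n$ be the module of all sections of $\ca A_1\otimes\omega^n$ over $Z_g$ that are cusp forms on the generic fiber. It is a Hecke-stable $\ca O$-submodule of a finite-dimensional space of cusp forms, and we have shown that
$$\mathsf S_n\longrightarrow\Gf(\ca A_1/\ca A_2\otimes\omega^n)$$
is surjective. Since $\ca O$ is complete, the quotient of $\mathsf S_n$ by its maximal divisible submodule is finite free. The surjection factors through this quotient. By the Deligne--Serre lemma \cite[Lem.~6.11]{DS74}, every eigensystem in the target lifts to the eigenvalues of a cusp form. For large $n$, its weight is in the holomorphic discrete series range.
\end{proof}

\subsection{Main theorem on boundary cohomology}

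\begin{thm}\label{thm-main}
Let $\Stor$ be as in \S\ref{subsec-models}, let $\ca E$ be admissible, and let $R=\ca O$ or $R=\ca O/\varpi^e$.
\begin{enumerate}
\item For every coherent sheaf $\ca F$ on $\ca Z$, every eigensystem occurring in $\mathsf H^*(\ca F)$ is Eisenstein.
\item Every eigensystem occurring in $H^*(D_R,\ca E)$ is Eisenstein.
\item If $\m$ is not Eisenstein, then $H^i(\Stor_R,\ca E^{\sub})_\m\to H^i(\Stor_R,\ca E)_\m$ is an isomorphism for all $i$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\m$ be as in (1). Apply Proposition \ref{prop-finite-support}, and then Proposition \ref{prop-contraction} to the sheaves $\ca F\otimes\omega^n$. We obtain $\ca F$, $i$ and $Q$ such that $\m$ occurs in $\Gf(\ca C^i_Q(\ca F)\otimes\omega^n)$ for infinitely many $n>0$. Since $\Gf$ is left exact, the same holds for one graded piece of the filtration in Lemma \ref{lem-satake}. Let $\ca K'$ be the largest subsheaf of finite length of this piece. It is a Hecke subsheaf.

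Take one of these $n$ with $n\geq n_0$. The algebra $\T(G)$ acts on the finite-dimensional $\T(M)$-module $\Gf(\ca K'\otimes\omega^n)$ through $\Sat$. So $\m=\n\circ\Sat$ for an eigensystem $\n$ occurring in this module. By Propositions \ref{prop-linear} and \ref{prop-hermitian}, $\m$ is Eisenstein.

Now let $\m$ occur in $H^*(D_R,\ca E)$. Since $D$ is proper and flat over $\ca O$, it occurs in $H^*(D_k,\ca E)$. This follows from Nakayama's lemma if $R=\ca O$, and by induction on $e$ otherwise. Use the filtration and the resolutions of Definition \ref{def-admissible}. As $D_k$ has finite cohomological dimension, $\m$ occurs in $\mathsf H^*(\ca V)$ for some vector bundle $\ca V$ on $\ca Z$. So (2) follows from (1). Part (3) follows from (2) and the long exact sequence.
\end{proof}

\section{Galois representations}\label{sec-galois}
We finish by making Definition \ref{def-eisenstein} explicit for symplectic and unitary groups.

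\subsection{Symplectic and unitary groups}
Let $F$ be a number field and let $V_0$ be an $F$-vector space, in one of the following cases.
\begin{itemize}
\item[(C)] $F$ is totally real, and $V_0$ is symplectic of dimension $2n$.
\item[(A)] $F$ is a CM field containing an imaginary quadratic field $F_0$, and $V_0$ is skew-hermitian of dimension $n$.
\end{itemize}
Let $G=G(V_0)$ be the group of $F$-linear similitudes with multiplier $\nu$ in $\Gm$, with its usual Shimura datum. We put $G(0)=\Gm$.

A proper admissible parabolic subgroup $Q$ is the stabilizer of a totally isotropic subspace $W\subset V_0$ of dimension $r\geq1$. Take $P$ to be the subgroup of $Q$ acting trivially on $V_0/W^\perp$. Then $G_h=G(W^\perp/W)$. The quotient $(P/P_1)(\mathbb R)$ is compact, because $P_1/N$ contains the split center of $G_h$, and contains the derived group of $G_h$ unless that group is compact. Take $L=\GL_F(W)$, acting contragrediently on $V_0/W^\perp$. Then $M=L\times G_h$.

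Let $\ell\notin S$ be a prime, split in $F_0$ in case (A). Let $v$ be a place of $F$ above $\ell$, with residue field of order $q_v$. The group $(\ker\nu)(\Q_\ell)$ has a factor $\mathrm{Sp}_{2n}(F_v)$, resp.\ $\GL_n(F_v)$. An eigensystem $\m$ of $G$ gives normalized Satake parameters $\alpha_1,\dots,\alpha_n\in k^\times$ for this factor. Put
$$P_v(\m)=(X-1)\prod_i(X-\alpha_i)(X-\alpha_i^{-1})\ \text{ in case (C)},\qquad P_v(\m)=\prod_i\bigl(X-q_v^{(n-1)/2}\alpha_i\bigr)\ \text{ in case (A)}.$$
For an eigensystem of $\GL_r$ over $F$, use the second formula with $r$ in place of $n$.

A continuous semisimple representation of $\mathrm{Gal}(\overline F/F)$ over $k$ is \emph{attached} to $\m$ if geometric Frobenius at almost every such $v$ has characteristic polynomial $P_v(\m)$. These places have density one, so such a representation is unique. We use the following known results.
\begin{enumerate}[label=(G\arabic*)]
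\item\label{G1} Every eigensystem in the mod $p$ cohomology of a locally symmetric space for $\GL_r$ over $F$ has an attached representation \cite[Thm.~I.3]{Sch15}.
\item\label{G2} The reduction of the eigensystem of a cusp form on $G_h$ that is discrete series at infinity has an attached representation. This follows from the transfer to general linear groups, which is \cite{Art13} in case (C) and \cite{Shi14} in case (A), together with \cite{CH13}; compare \cite[\S V.1]{Sch15}.
\end{enumerate}
In case (C), \ref{G1} also depends on \cite{Art13}. If $W=W^\perp$, the representation in \ref{G2} is the trivial character in case (C) and is zero in case (A).

\subsection{Reducibility}
Let $\varepsilon$ be the mod $p$ cyclotomic character. It sends geometric Frobenius at $v$ to $q_v^{-1}$. Let $c$ denote complex conjugation.

\begin{thm}\label{thm-galois}
Let $G$ be as in case (C) or (A), and let $\ca E$ and $R$ be as in Theorem \ref{thm-main}. Suppose that $\m$ occurs in $H^*(D_R,\ca E)$. Then there are an integer $r\geq1$, a representation $\rho_L$ of dimension $r$, and a representation $\rho_h$, such that the representation attached to $\m$ is
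\begin{align*}
&\rho_L\varepsilon^{r-n-1}\oplus\rho_h\oplus\rho_L^\vee\varepsilon^{n+1-r}&&\text{in case (C)},\\
&\rho_L\varepsilon^{r-n}\oplus\rho_h\varepsilon^{-r}\oplus\rho_L^{c,\vee}\varepsilon^{1-r}&&\text{in case (A)}.
\end{align*}
Consequently, if an irreducible representation is attached to an eigensystem $\m$, then the map $H^i(\Stor_R,\ca E^{\sub})_\m\to H^i(\Stor_R,\ca E)_\m$ is an isomorphism for all $i$.
\end{thm}
\begin{proof}
By Theorem \ref{thm-main}, we have $\m=\n\circ\Sat$ as in Definition \ref{def-eisenstein}. Let $\rho_L$ and $\rho_h$ be attached to $\n_L$ and $\n_h$ by \ref{G1} and \ref{G2}. The transform $\Sat$ corresponds to unnormalized induction. So the Satake parameters of $\m$ are those of $\n$, twisted by the inverse square root of the modulus character of $Q$. Let $\beta_{v,1},\dots,\beta_{v,r}$ be the parameters of $\n_L$ at $v$. The Frobenius eigenvalues of $\rho_L$ are $\lambda_{v,i}=q_v^{(r-1)/2}\beta_{v,i}$.

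In case (C), the modulus character is $|\det|^{2n-r+1}$ on $\GL_r(F_v)$, and it is trivial on $\mathrm{Sp}_{2n-2r}(F_v)$. So the roots of $P_v(\m)$ are the roots of $P_v(\n_h)$ and the numbers $(q_v^{n-r+1}\lambda_{v,i})^{\pm1}$.

In case (A), the Levi subgroup of $\GL_n(F_v)$ is $\GL_r\times\GL_{n-2r}\times\GL_r$. The modulus character is $|\det|^{n-r}$ on the first factor, trivial on the second, and $|\det|^{r-n}$ on the third. On the third factor, $\n$ has parameters $\beta_{v^c,i}^{-1}$. So the roots of $P_v(\m)$ are the numbers $q_v^{n-r}\lambda_{v,i}$, the roots of $P_v(\n_h)$ multiplied by $q_v^r$, and the numbers $q_v^{r-1}\lambda_{v^c,i}^{-1}$.

This proves the two formulas. Both representations are reducible, since $r\geq1$. If an irreducible representation is attached to $\m$, uniqueness therefore gives $H^*(D_R,\ca E)_\m=0$. The last statement follows from the long exact sequence.
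\end{proof}

\end{document}
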